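\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
{\theoremstyle{remark}\newtheorem{rem}{Remark}[section]}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bra}[1]{\langle\,#1\,|}
\newcommand{\ket}[1]{|\,#1\,\rangle}
\newcommand{\moy}[1]{\langle\,#1\,\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\e}{\mathsf{e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\title{\bf Algebraic Bethe Ansatz approach to scalar products and form factors
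of the XYZ chain at arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levy-Bencheton and Terras represented the scalar products of Bethe states of
the cyclic eight-vertex solid-on-solid model as single determinants. We extend
their formula to non-cyclic values of the crossing parameter, and to the
eight-vertex model itself, with an explicit normalization. We then show that
the form factors of $\sigma^x$, $\sigma^y$ and $\sigma^z$ in the periodic XYZ
chain of even length $N$ are given by one determinant of size $N/2+1$, divided
by a Gaudin determinant. This holds for any anisotropy, for non-degenerate
eigenstates with regular Bethe roots. We prove that, for generic parameters,
all $2^N$ eigenstates are of this kind.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The form factors of the finite XXZ chain are determinants of usual functions
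of the Bethe roots \cite{KitMT99}. This result follows from the solution of
the quantum inverse problem and from Slavnov's formula for scalar products
\cite{Sla89}, and much of what the algebraic Bethe Ansatz (ABA) says about
correlation functions rests on it. For the XYZ chain, or equivalently the
eight-vertex model \cite{Bax72}, the inverse problem is also solved
\cite{MaiT00,GohK00}. The eigenstates, however, are reached only through
Baxter's Vertex-IRF transformation, by summing the Bethe states of a
solid-on-solid model (8VSOS) over a height $s$ \cite{Bax73,FadT79,FelV96}.

Levy-Bencheton and Terras \cite{LevT13} computed the scalar product of an
on-shell and an off-shell 8VSOS state. At fixed height it is a sum of
determinants. Their main theorem is that, for a rational crossing parameter
$\eta$, the sum over heights is a single determinant. They pointed to the XYZ
chain as the problem to be solved next. Slavnov, Zabrodin and Zotov
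\cite{SlaZZ20} later found a determinant for the scalar products of the
eight-vertex model, again for rational $\eta$, and up to an undetermined
function of the on-shell roots. Form factors are harder, because a spin
operator takes an SOS state out of the zero-weight space. Kulkarni and Slavnov
\cite{KulS23} computed them at the free-fermion point $\eta=1/2$. To our
knowledge, no determinant formula was available for the form factors of the
interacting periodic chain.

In this article we obtain the following results for a periodic chain of even
length $N=2n$, homogeneous or not.
\begin{itemize}
\item The scalar product formula of \cite{LevT13} holds for irrational (and
complex) $\eta$, and it holds in the eight-vertex model with an explicit
prefactor (Theorem~\ref{th-sc}).
\item The form factors of the three spin operators are given by one and the
same determinant of size $n+1$ (Theorem~\ref{th-ff} and Corollary~\ref{cor-all}).
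\item For generic parameters every eigenstate satisfies the hypotheses of
these formulas (Theorem~\ref{th-compl}).
\end{itemize}
Inside the SOS model, the passage to irrational $\eta$ is a short step from
\cite{LevT13}: the sum over heights becomes an integral, as in \cite{FelV96}.
The main new ingredient is Theorem~\ref{th-tail}, which gives the components
of an eight-vertex eigenvector outside the zero-weight space. They are the
components of an ordinary Bethe state of a chain with one extra site.

The weights of this extra site are those of the tail operator, introduced in
infinite volume by Lashkevich and Pugai \cite{LasP98}; see \cite{KojKW05} for
its relation to the elliptic algebra. We also use the idea of Niccoli and
Terras \cite{NicT16} that a Pauli twist becomes an antiperiodic twist of the
SOS model in a suitable gauge. Completeness of the eight-vertex Bethe Ansatz
is discussed in \cite{Bax02}, and was recently tested numerically in
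\cite{JiaLMT26}, where a description of all physical solutions is conjectured
and a proof is announced. We only go from eigenvectors to Bethe roots, and do
not prove that conjecture.

The article is organized as follows. Section~\ref{sec-model} recalls the two
models. In Section~\ref{sec-eig} we write the eight-vertex eigenvectors in the
SOS basis. Scalar products are computed in Section~\ref{sec-sc} and form
factors in Section~\ref{sec-ff}. Two appendices deal with left eigenvectors
and with completeness.

\section{The eight-vertex and 8VSOS models and algebraic Bethe Ansatz}
\label{sec-model}

Let $\Im\tau>0$ and $[u]=\theta_1(\eta u;\tau)$. This function vanishes on the
lattice $\Gamma=(\Z+\tau\Z)/\eta$. We set $\zeta(u)=[u]'/[u]$,
$[n]!=[1][2]\cdots[n]$, and $|v|=\sum_k v_k$ for a set $\{v\}$. We say that
$\eta$ is of \emph{infinite order} if $[k]\neq0$ for all integers $k\ge1$; for
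real $\eta$ this means that $\eta$ is irrational. The chain has $N=2n$ sites,
with inhomogeneity parameters such that
\begin{equation}\label{hyp}
  [\xi_j-\xi_k+1]\neq0,\qquad j,k=1,\ldots,N .
\end{equation}
This is assumed throughout, and allows the homogeneous case $\xi_j=0$. We put
\[
  a(u)=\prod_{j=1}^N[u-\xi_j+1],\qquad d(u)=\prod_{j=1}^N[u-\xi_j].
\]

The eight-vertex $R$-matrix is
\[
  \mathsf R(u)=\frac{[1]}2\sum_{\alpha=0,x,y,z}
  \frac{\vartheta_\alpha(\eta u+\eta/2;\tau)}{\vartheta_\alpha(\eta/2;\tau)}\,
  \sigma^\alpha\otimes\sigma^\alpha,\qquad
  (\vartheta_0,\vartheta_x,\vartheta_y,\vartheta_z)=(\theta_1,\theta_4,\theta_3,\theta_2).
\]
On $\cH=(\C^2)^{\otimes N}$ we consider the operators
\[
  \st^\alpha(u)=\tr_0\big[\sigma_0^\alpha\,\mathsf R_{0N}(u-\xi_N)\cdots
  \mathsf R_{01}(u-\xi_1)\big].
\]
The transfer matrices $\st(u)=\st^0(u)$ commute, and generate the XYZ
Hamiltonian when $\xi_j=0$. They also commute with $U_x=\prod_j\sigma^x_j$ and
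$U_z=\prod_j\sigma_j^z$, whose eigenvalues $\chi=(\chi_x,\chi_z)$ split $\cH$
into four sectors $\cH_\chi$. An \emph{eigenvector} is always a joint
eigenvector of $\st(u)$, $U_x$ and $U_z$. Its eigenvalue $(\Lambda(u),\chi)$
is \emph{simple} if the joint generalized eigenspace has dimension one. By
\eqref{hyp} the operators $\st(\xi_k)$ are invertible, and
\cite{MaiT00,GohK00}
\begin{equation}\label{inv}
  \sigma_i^\alpha=\prod_{k<i}\st(\xi_k)\cdot\st^\alpha(\xi_i)\cdot
  \prod_{k\le i}\st(\xi_k)^{-1}.
\end{equation}

For the 8VSOS model we use the $R$-matrix of \cite{LevT13} multiplied by
$[u+1]$. In the basis $(\e_+,\e_-)$, with outgoing indices written on top, its
non-zero entries are
\begin{equation}\label{Rsos}
  R(u;s)^{\eps,\eps}_{\eps,\eps}=[u+1],\quad
  R(u;s)^{\eps,-\eps}_{\eps,-\eps}=\frac{[u][s+\eps]}{[s]},\quad
  R(u;s)^{\eps,-\eps}_{-\eps,\eps}=\frac{[1][s+\eps u]}{[s]} .
\end{equation}
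Let $h\,\e_\pm=\pm\e_\pm$, and let $H=h_1+\dots+h_N$ be the weight. The
monodromy matrix
\[
  T_0(u;s)=R_{0N}(u-\xi_N;s+h_1+\dots+h_{N-1})\cdots R_{01}(u-\xi_1;s)
  =\begin{pmatrix}A(u;s)&B(u;s)\\ C(u;s)&D(u;s)\end{pmatrix}
\]
satisfies, in two auxiliary spaces $0$ and $0'$,
\begin{equation}\label{RTT}
  R_{00'}(u-u';s+H)\,T_0(u;s)\,T_{0'}(u';s+h_0)
  =T_{0'}(u';s)\,T_0(u;s+h_{0'})\,R_{00'}(u-u';s).
\end{equation}
The reference state $\ket0=\e_+^{\otimes N}$ has weight $N$, and
\begin{equation}\label{vac}
  C(u;s)\ket0=0,\quad A(u;s)\ket0=a(u)\ket0,\quad
  D(u;s)\ket0=\frac{[s-1]\,d(u)}{[s+N-1]}\ket0 .
\end{equation}
By \eqref{RTT}, the vector
\[
  \cB(v_1,\ldots,v_m;s)=\prod_{j=1}^m\frac{[1]}{[s-j]}\;
  B(v_1;s)B(v_2;s-1)\cdots B(v_m;s-m+1)\ket0
\]
is symmetric in $v_1,\ldots,v_m$. For sets of $n$ parameters, the Bethe states
and their duals are the following functions of the height:
\begin{align*}
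  &\ket{\{v\},\omega}(s)=\omega^s\,\cB(\{v\};s),\\
  &\bra{\{v\},\omega}(s)=\omega^{-s}\prod_{j=0}^{n-1}\frac{[s+j]}{[1]}\;
  \bra0C(v_n;s-n)\cdots C(v_1;s-1).
\end{align*}
Suppose that $v_1,\ldots,v_n$ are distinct modulo $\Gamma$, and that
$Q(u)=\omega^{-u}\prod_k[u-v_k]$ satisfies
\begin{equation}\label{TQ}
  \Lambda(u)\,Q(u)=a(u)\,Q(u-1)+d(u)\,Q(u+1)
\end{equation}
with an entire function $\Lambda$; these are the Bethe equations. Then
$\psi=\ket{\{v\},\omega}$ and $\tilde\psi=\bra{\{v\},\omega}$ satisfy
\cite{FelV96,LevT13}
\begin{align}
  &A(u;s)\psi(s+1)+D(u;s)\psi(s-1)=\Lambda(u)\psi(s),\label{ABA}\\
  &\tilde\psi(s-1)A(u;s-1)+\tilde\psi(s+1)D(u;s+1)=\Lambda(u)\tilde\psi(s).\label{ABAd}
\end{align}
We stress that \eqref{ABA} holds in any representation of \eqref{RTT}, for the
states built on a vector of weight $N$ obeying \eqref{vac}
\cite[Theorem~3]{FelV96}.

The two models are related through the even function
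$\phi(u)=(\theta_3(\eta u;2\tau),\theta_2(\eta u;2\tau))^t$, for which
\begin{equation}\label{phi}
\begin{split}
  &\phi(u+1/\eta)=\sigma^z\phi(u),\qquad
  \phi(u+\tau/\eta)=e^{-i\pi(\eta u+\tau/2)}\sigma^x\phi(u),\\
  &\det\big(\phi(u),\phi(u')\big)=\big[\tfrac{u+u'}2\big]\big[\tfrac{u-u'}2\big].
\end{split}
\end{equation}
We write $\phi^\perp(u)$ for the linear form $\det(\phi(u),\,\cdot\,)$. Define
the matrix $S(u;s)$ by $S(u;s)\,\e_\eps=\phi(u-\eps s)$. The row $\eps$ of its
inverse is $\eps\,\phi^\perp(u+\eps s)/([u][s])$. Baxter's Vertex-IRF relation
\cite{Bax73} reads
\begin{equation}\label{VIRF}
  \mathsf R_{12}(u_1-u_2)\,S_1(u_1;s)\,S_2(u_2;s+h_1)
  =S_2(u_2;s)\,S_1(u_1;s+h_2)\,R_{12}(u_1-u_2;s).
\end{equation}
For a gauge parameter $y$ with $d(y)\ne0$, we set
\[
  \bS(s)=S_1(\xi_1-y;s)\,S_2(\xi_2-y;s+h_1)\cdots
  S_N(\xi_N-y;s+h_1+\dots+h_{N-1}).
\]
For $V\in\cH$, we denote by $V_m(s)$ the component of weight $2m$ of
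$\bS(s)^{-1}V$. Since $\phi$ is even, and by \eqref{Rsos}, we have the Weyl
symmetries
\begin{equation}\label{weyl}
  \bS(-s)=\bS(s)\,U_x,\qquad V_m(-s)=U_xV_{-m}(s),\qquad B(u;-s)=U_xC(u;s)U_x .
\end{equation}
Iteration of \eqref{VIRF} gives
\[
  \mathsf R_{0N}\cdots\mathsf R_{01}\;S_0(u-y;s)\,\bS(s+h_0)
  =\bS(s)\,S_0(u-y;s+H)\,T_0(u;s).
\]
Taking the trace against $\sigma_0^\alpha$, we obtain
\begin{multline}\label{action}
  \big(\st^\alpha(u)V\big)_m(s)=L_{++}\,A(u;s)V_m(s+1)+L_{--}\,D(u;s)V_m(s-1)\\
  +L_{-+}\,B(u;s)V_{m+1}(s-1)+L_{+-}\,C(u;s)V_{m-1}(s+1),
\end{multline}
where $L=S(u-y;s)^{-1}\sigma^\alpha S(u-y;s+2m)$. For $\alpha=0$, \eqref{phi}
shows that this matrix is $L(u-y;s,m)$, with
\begin{equation}\label{L}
  L(x;s,m)=\frac1{[x][s]}
  \begin{pmatrix}[x-m][s+m]&-[m][s+m+x]\\ [m][s+m-x]&[x+m][s+m]\end{pmatrix}.
\end{equation}

\section{Eight-vertex eigenvectors in the SOS basis}
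\label{sec-eig}

In this section we only assume that $[n]!\neq0$. Given a function $\Lambda$,
we call $(E_m)$ the equation which states that the right hand side of
\eqref{action}, with the matrix \eqref{L}, equals $\Lambda(u)V_m(s)$. As
$L(x;s,0)$ is the identity, $(E_0),\ldots,(E_n)$ form a closed system for
$V_0,\ldots,V_n$.

\begin{lemma}\label{lem-uniq}
A meromorphic solution $(V_0,\ldots,V_n)$ of this system with $V_n=0$
vanishes identically.
\end{lemma}

\begin{proof}
We first show that, for generic $s$, a vector $W$ annihilated by $C(u;s)$ for
all $u$ is proportional to $\ket0$. We use induction on the number of sites,
as for Yangians. Write $W=W_+\otimes\e_++W_-\otimes\e_-$, and let primes refer
to the first $N-1$ sites. The component of $C(u;s)W$ along $\e_-$ is
$[u-\xi_N+1]\,C'(u;s)W_-$, so that $W_-=c\ket{0'}$. At $u=\xi_N$, the
component along $\e_+$ is then $c\,[1]\prod_{j<N}[\xi_N-\xi_j+1]\ket{0'}$, so
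that $c=0$ by \eqref{hyp}. What remains is $C'(u;s)W_+=0$, and the claim
follows.

Suppose now that $V_{m'}=0$ for all $m'\ge m$, with $1\le m\le n$. Since
$[m]\ne0$, $(E_m)$ gives $C(u;s)V_{m-1}(s+1)=0$ for all $u$. The weight of
$V_{m-1}$ is less than $N$, hence $V_{m-1}=0$.
\end{proof}

To a vector $\Psi\in\cH$ we associate its overlap with a spin helix,
\begin{equation}\label{Qdef}
  Q_\Psi(u)=\Big(\bigotimes_{j=1}^N\phi^\perp(u-\xi_j+n+1-j)\Big)\Psi .
\end{equation}
The expression of the rows of $S^{-1}$ shows that
\begin{equation}\label{top}
  \Psi_n(s)=\frac{Q_\Psi(y-s-n)}{d(y)\prod_{j=0}^{N-1}[s+j]}\,\ket0 .
\end{equation}
By \eqref{phi}, if $\Psi\in\cH_\chi$ then $Q_\Psi$ lies in the space
$\Theta_\chi$ of entire functions such that
\[
  Q(u+1/\eta)=\chi_z\,Q(u),\qquad
  Q(u+\tau/\eta)=\chi_x\,e^{-i\pi\eta(Nu-|\xi|+n)-i\pi n\tau}\,Q(u).
\]
Up to a constant, a non-zero element of $\Theta_\chi$ is of the form
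\begin{equation}\label{Qform}
  Q(u)=\omega^{-u}\prod_{k=1}^n[u-v_k],\qquad \omega^u=e^{-i\pi\nu\eta u},\qquad
  \eta\,(2|v|-|\xi|+n)=\mu-\nu\tau,
\end{equation}
with integers $\mu,\nu$ such that $\chi_x=(-1)^{n+\mu}$ and
$\chi_z=(-1)^{n+\nu}$. The last relation in \eqref{Qform} is Baxter's sum
rule. Shifting a root by an element of $\Gamma$ changes $(\mu,\nu)$ by an
arbitrary element of $2\Z\times2\Z$.

\begin{prop}\label{prop-Q}
If $\Psi\ne0$ is an eigenvector with eigenvalue $(\Lambda,\chi)$, then
$Q_\Psi$ is a non-zero solution of \eqref{TQ}.
\end{prop}

\begin{proof}
The components $\Psi_m$ satisfy $(E_m)$. In $(E_n)$ we take $u=y-s-n$, which
gives $L_{+-}=0$, $L_{++}=[s+N]/[s]$ and $L_{--}=1$. By \eqref{vac} and
\eqref{top}, the equation becomes \eqref{TQ}. If $Q_\Psi=0$, then $\Psi_m=0$
for $m\ge0$ by Lemma~\ref{lem-uniq}, and for $m<0$ by \eqref{weyl}, so that
$\Psi=0$.
\end{proof}

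The helix is a special case of the product states from which Baxter builds his
$Q$-operator \cite{Bax73}, so that \eqref{TQ} is expected. The point is that
$Q_\Psi$ never vanishes identically. In particular, $\Psi\mapsto Q_\Psi$ is
injective on each eigenspace.

We call a solution $Q\in\Theta_\chi$ of \eqref{TQ} \emph{admissible} if its
zeros are simple and $Q(\xi_j)\ne0$ for all $j$. Equation \eqref{TQ} at
$u=\xi_j-1$ then gives $Q(\xi_j-1)\neq0$, so that $a(v_k)d(v_k)\ne0$. Moreover
no two zeros differ by $1$, for otherwise \eqref{TQ} would produce $n+1$ zeros
in arithmetic progression.

\begin{thm}\label{th-tail}
Let $\Psi$ be an eigenvector such that $Q_\Psi$ is admissible. With $Q$ as in
\eqref{Qform}, normalize it by
\begin{equation}\label{normal}
  Q_\Psi=\Big(-\frac{[1]}{\omega}\Big)^{n}[n]!\,\prod_{k=1}^nd(v_k)\cdot Q .
\end{equation}
Then
\begin{align}
  &\Psi_0(s)=\frac{Q(y)}{d(y)}\,\ket{\{v\},\omega}(s),\label{psi0}\\
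  &\Psi_1(s)=\frac{Q(y)}{d(y)}\,\frac{\omega^s\,[1]}{[s][s+1]}
  \sum_{k=1}^n g_k\,\frac{[s+1+v_k-y]}{[y-v_k]}\;\cB(\{v\}\setminus v_k;s),\label{psi1}
\end{align}
where $g_k=d(v_k)\prod_{j=1}^n[v_k-v_j+1]\big/\prod_{j\ne k}[v_k-v_j]$.
\end{thm}

\begin{proof}
We may take $y$ generic. We construct a solution of $(E_0),\ldots,(E_n)$ by
ABA, and compare it with $\Psi$ by means of Lemma~\ref{lem-uniq}.

\emph{The extra site.} Consider a space with basis $f_m$, $m\in\Z$, where
$f_m$ has weight $-2m$. For $\beta,\delta=\pm1$, set
\[
  \cL_{\beta\delta}(u;s)\,f_{m'}=L_{\beta\delta}(u-y;s-2m,m)\,f_m,\qquad
  m=m'+\tfrac{\beta-\delta}2 .
\]
Let $\Sigma(s)=S_0(u-y;s)S_{0'}(u'-y;s+h_0)$ and
$\Sigma'(s)=S_{0'}(u'-y;s)S_0(u-y;s+h_{0'})$. The coefficient of the outgoing
vector $f_m$ in $\cL_0(u;s)\cL_{0'}(u';s+h_0)$ is
$\Sigma(s-2m)^{-1}\Sigma(s)$. In $\cL_{0'}(u';s)\cL_0(u;s+h_{0'})$ it is
$\Sigma'(s-2m)^{-1}\Sigma'(s)$. Two applications of \eqref{VIRF} give
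\[
  R_{00'}(u-u';s-2m)\,\Sigma(s-2m)^{-1}\Sigma(s)
  =\Sigma'(s-2m)^{-1}\Sigma'(s)\,R_{00'}(u-u';s),
\]
which means that $\cL$ satisfies \eqref{RTT}. Since $L_{+-}(x;s,0)=0$, the
$f_m$ with $m<0$ span an invariant subspace. We pass to the quotient, in which
$\cL_{-+}f_0=0$ and $\cL_{\pm\pm}f_0=f_0$.

The monodromy matrix $\cL(u;s+H)\,T(u;s)$ of the extended chain therefore
satisfies \eqref{RTT}, and $\ket0\otimes f_0$ obeys \eqref{vac} with the same
functions $a$ and $d$. Let $\sum_{m=0}^n\psi_m(s)\otimes f_m$ be the Bethe
state of the extended chain with parameters $\{v\},\omega$. It satisfies
\eqref{ABA}, and the component of this equation along $f_m$ is exactly
$(E_m)$.

\emph{The components $\psi_0$ and $\psi_n$.} The output of the $k$-th creation
operator from the left has total weight $2k-2$. Hence this operator acts as
\[
  L_{++}(v_k-y;s+k-1,m)\,B(v_k;s-k+1)+L_{+-}(v_k-y;s+k-1,m)\,D(v_k;s-k+1),
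\]
where $m$ is the outgoing index. The first term preserves the index and the
second raises it by one. Choosing always the first term gives
$\psi_0=\ket{\{v\},\omega}$. Choosing always the second one, with $m=n-k+1$,
gives
\[
  \psi_n(s)=\frac{\omega^s\,[1]^n\,[n]!}{\prod_{j=0}^{N-1}[s+j]}\;
  \prod_{k=1}^n d(v_k)\frac{[s+n+v_k-y]}{[y-v_k]}\;\ket0 .
\]
By \eqref{top} and \eqref{normal}, $\Psi_n=\psi_n\,Q(y)/d(y)$. By
Lemma~\ref{lem-uniq}, $\Psi_m=\psi_m\,Q(y)/d(y)$ for all $m\ge0$. This proves
\eqref{psi0}.

\emph{The component $\psi_1$.} It is a sum of $n$ terms, labelled by the
position $k$ of the operator $D$. The $k$-th term depends on $y$ only through
the factor
\begin{equation}\label{fact}
  -\frac{[1][s+k+v_k-y]}{[v_k-y][s+k-1]}\,
  \prod_{j<k}\frac{[v_j-y-1][s+j]}{[v_j-y][s+j-1]} .
\end{equation}
As a function of $y$, $\psi_1$ thus has at most simple poles, at the points
$v_k$, and it has the same multipliers as $[s+1-y]/[y]$. For generic $s$ no
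non-zero entire function has these multipliers, so that
\[
  \psi_1=\sum_{k=1}^n c_k\,\frac{[s+1+v_k-y]}{[s+1][y-v_k]},\qquad
  c_k=\lim_{y\to v_k}[y-v_k]\,\psi_1 .
\]
Only the term $k=n$ has a pole at $y=v_n$, and in this term $D$ acts directly
on $\ket0$. From \eqref{vac} and \eqref{fact} we get
$c_n=\omega^s\,[1]\,g_n\,\cB(v_1,\ldots,v_{n-1};s)/[s]$. The other $c_k$
follow from the symmetry of the Bethe state in $\{v\}$. This proves
\eqref{psi1}.
\end{proof}

The counterpart for left eigenvectors follows by crossing symmetry, and is
proved in Appendix~\ref{app-cross}.

\begin{prop}\label{prop-left}
Let $\bra\Psi\neq0$ be a left eigenvector with eigenvalue $(\Lambda,\chi)$.
Then the function $\widetilde Q(u)=\bra\Psi\bigotimes_j\phi(u-\xi_j+j-n)$ is a
non-zero solution of \eqref{TQ} in $\Theta_\chi$. Suppose that it is
admissible, and normalize $\bra\Psi$ so that $\widetilde Q=Q$ is of the form
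\eqref{Qform}. Then, on the zero-weight space,
\begin{equation}\label{left}
  \bra\Psi\,\bS(s)=\Big(-\frac{[1]}{\omega}\Big)^n
  \frac{Q(y-1)}{[n]!\,\prod_k a(v_k)}\;\bra{\{v\},\omega}(s).
\end{equation}
In particular, by \eqref{weyl},
$\bra{\{v\},\omega}(-s)=\bra{\{v\},\omega}(s)\,U_x$.
\end{prop}

\section{Scalar product of Bethe states}
\label{sec-sc}

Let $\{u\}$ be a solution of the Bethe equations with parameter $\omega_u$,
its elements being distinct modulo $\Gamma$. With
$K_\gamma(x)=[x+\gamma]/([\gamma][x])$, we define
\begin{multline*}
  \Omega_{\gamma,\rho}(u_j,x)=a(x)\prod_{t=1}^n[u_t-x+1]\,
  \big\{K_\gamma(u_j-x)-\rho\,K_\gamma(u_j-x+1)\big\}\\
  +\omega_u^{-2}\,d(x)\prod_{t=1}^n[u_t-x-1]\,
  \big\{K_\gamma(u_j-x)-\rho^{-1}K_\gamma(u_j-x-1)\big\},
\end{multline*}
and $\Delta(u,v)=\prod_{j<k}[u_j-u_k][v_k-v_j]$. We start from Proposition~3.1
and Remark~3.1 of \cite{LevT13}, which build on \cite{Ros09}. In our
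normalization they state that, for any $\eta$, any $\{v\}$ and any $\gamma$,
\begin{equation}\label{partial}
  \omega_u^{s}\,\frac{[s+\gamma+|u|-|v|]}{[s]}\,\bra{\{u\},\omega_u}(s)\,\cB(\{v\};s)
  =\frac{\prod_td(u_t)}{\Delta(u,v)}\,
  \det_n\big[\Omega_{\gamma,\hat\rho}(u_j,v_k)\big]\,\frac{[s+\gamma]}{[s]} .
\end{equation}
Here $\hat\rho$ is the shift $f(s)\mapsto f(s-1)$, acting on the last factor.
Expanding the determinant by multilinearity gives the $4^n$ terms written in
\cite{LevT13}.

In the rest of this section $\eta$ is of infinite order. Let $f$ be
meromorphic, of period $1/\eta$, with poles in $\{-M,\ldots,M\}+\Gamma$ for
some integer $M$. The points $k+q\tau/\eta$, with $|k|\le M$ and $q\in\Z$, are
distinct on the cylinder $\C/\eta^{-1}\Z$. Take a curve $\mathcal C$ going
once around the cylinder in the direction of $1/\eta$, with the points $q\ge1$
on its left and the points $q\le0$ on its right, and set
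\[
  \cI[f]=\eta\int_{\mathcal C}f(s)\,ds .
\]
This depends neither on $M$ nor on $\mathcal C$. For real $\eta$ one can take
the line $\Im(\eta s)=\Im\tau/2$. The curves $\mathcal C+1$ and, after
reversal, $\tau/\eta-\mathcal C$ are of the same type as $\mathcal C$, so that
\begin{equation}\label{Iprop}
  \cI[f(s+1)]=\cI[f(s)],\qquad\text{and}\qquad
  \cI[f(-s)]=\cI[f(s)]\ \text{ if $f$ is elliptic.}
\end{equation}
The classical Fourier expansion of $[s+\gamma]/[s]$ gives, for $\ell\in\Z$,
\[
  c_\ell(\gamma):=\cI\Big[e^{2\pi i\eta\ell s}\frac{[s+\gamma]}{[s]}\Big]
  =\frac{-2\pi i\eta\,[\gamma]}{[0]'\,\big(1-e^{2\pi i(\eta\gamma-\ell\tau)}\big)} .
\]
The functional $\cI$ replaces the sum over heights. In particular, for
$\omega^s=e^{-i\pi\nu\eta s}$, $\nu\in\Z$, and for arbitrary $\{v\}$, the
Bethe vectors of the eight-vertex model are
\[
  \ket{\{v\},\omega}_{8V}=\cI\Big[\tfrac12\big(1+(-1)^{n+\nu}U_z\big)\,
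  \bS(s)\,\ket{\{v\},\omega}(s)\Big].
\]
The integrand is periodic because $\bS(s+1/\eta)=U_z\bS(s)$.

\begin{thm}\label{th-sc}
Let $\eta$ be of infinite order, $\{u\}$ as above and $\{v\}$ arbitrary. Let
$\omega_v^s=\omega_u^s\,e^{2\pi i\eta\ell s}$ with $\ell\in\Z$, and
$\gamma=|v|-|u|$. In the 8VSOS model,
\begin{equation}\label{scSOS}
  \cI\big[\bra{\{u\},\omega_u}(s)\,\ket{\{v\},\omega_v}(s)\big]
  =c_\ell(\gamma)\,\frac{\prod_td(u_t)}{\Delta(u,v)}\,
  \det_n\big[\Omega_{\gamma,\omega_v/\omega_u}(u_j,v_k)\big].
\end{equation}
If $\bra{\Psi_u}$ is a left eigenvector of the eight-vertex model whose
function $\widetilde Q$ is admissible and equal to
$Q_u(x)=\omega_u^{-x}\prod_t[x-u_t]$, then
\begin{equation}\label{sc8V}
  \moy{\Psi_u\,|\,\{v\},\omega_v}_{8V}
  =\Big(-\frac{[1]}{\omega_u}\Big)^n\frac{Q_u(y-1)}{[n]!}\prod_{t=1}^n\frac{d(u_t)}{a(u_t)}\;
  \frac{c_\ell(\gamma)}{\Delta(u,v)}\,
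  \det_n\big[\Omega_{\gamma,\omega_v/\omega_u}(u_j,v_k)\big].
\end{equation}
\end{thm}

\begin{proof}
Multiply \eqref{partial} by $e^{2\pi i\eta\ell s}$ and apply $\cI$. By
\eqref{Iprop}, $\hat\rho$ is replaced by the number
$e^{2\pi i\eta\ell}=\omega_v/\omega_u$. For $\gamma=|v|-|u|$ the ratio on the
left of \eqref{partial} equals $1$, which gives \eqref{scSOS}. Formula
\eqref{sc8V} then follows from \eqref{left}.
\end{proof}

For the form factors we need another choice, namely $\ell=0$ and $\gamma\to0$
with $\{v\}$ still arbitrary. Since
$K_\gamma(x)=1/[\gamma]+\zeta(x)/[0]'+O(\gamma)$, the function
$\Omega_{\gamma,1}$ tends to
\begin{multline}\label{Omega}
  \Omega(u_j,x)=\frac{(-1)^n\omega_u^{x-1}}{[0]'}
  \Big\{a(x)Q_u(x-1)\big(\zeta(x-u_j-1)-\zeta(x-u_j)\big)\\
  +d(x)Q_u(x+1)\big(\zeta(x-u_j+1)-\zeta(x-u_j)\big)\Big\},
\end{multline}
which is entire in $x$ by the Bethe equations. The right hand side of
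\eqref{partial} gets multiplied by $e^{-2\pi i\eta\gamma}$ under
$s\to s+\tau/\eta$, and the left hand side is continuous in $\gamma$. Letting
$\gamma\to0$, we find that the integrand in the following identity is
\emph{elliptic}, and that
\begin{equation}\label{key}
  \cI\Big[\omega_u^{s}\,\frac{[s+|u|-|v|]}{[s]}\,\bra{\{u\},\omega_u}(s)\,\cB(\{v\};s)\Big]
  =\frac{\prod_td(u_t)}{\Delta(u,v)}\,\det_n\big[\Omega(u_j,v_k)\big].
\end{equation}
For $\{v\}=\{u\}$ this is the square of the norm,
\[
  \mathcal N(u)=\frac{\prod_td(u_t)}{\Delta(u,u)}\,\det_n\big[\Omega(u_j,u_k)\big].
\]
Up to a non-zero factor, $\det[\Omega(u_j,u_k)]$ is the Jacobian of the Bethe
equations at fixed $\omega_u$, that is, the Gaudin determinant. We call $Q_u$
\emph{regular} if it is admissible and if this determinant does not vanish.
This definition, and the next lemma, apply to any $\eta$.

\begin{lemma}\label{lem-one}
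Let $Q_u\in\Theta_\chi$ be an admissible solution of \eqref{TQ}. If
$\det[\Omega(u_j,v_k)]\ne0$ for some $\{v\}$, in particular if $Q_u$ is
regular, then all solutions of \eqref{TQ} in $\Theta_\chi$ with the same
$\Lambda$ are proportional to $Q_u$.
\end{lemma}

\begin{proof}
If $Q$ is such a solution, $Q/Q_u$ is elliptic with at most simple poles, so
that $Q/Q_u=b_0+\sum_jb_j\,\zeta(x-u_j)$. By \eqref{Omega},
$\sum_jb_j\,\Omega(u_j,x)$ is proportional to
$a(x)Q(x-1)+d(x)Q(x+1)-\Lambda(x)Q(x)$, which is zero. Hence $b_j=0$ for all
$j\geq1$.
\end{proof}

\begin{lemma}\label{lem-pair}
Let $(\Lambda_u,\chi)$ be an eigenvalue for which \eqref{TQ} has a regular
solution $Q_u\in\Theta_\chi$. Then this eigenvalue is simple. If
$\bra{\Psi_u}$ and $\ket{\Psi_u}$ are its eigenvectors, the latter normalized
by \eqref{normal}, then for all $V\in\cH_\chi$,
\begin{equation}\label{pair}
  \cI\big[\bra{\{u\},\omega_u}(s)\,V_0(s)\big]
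  =\frac{Q_u(y)}{d(y)}\,\mathcal N(u)\,
  \frac{\moy{\Psi_u\,|\,V}}{\moy{\Psi_u\,|\,\Psi_u}} .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop-Q} and Lemma~\ref{lem-one}, the right eigenspace is a
line $\C\Psi_u$. Both factors in the integrand get multiplied by $\chi_z$
under $s\to s+1/\eta$, so the left hand side of \eqref{pair} defines a linear
form $\lambda$ on $\cH_\chi$. By \eqref{action} with $m=0$, \eqref{Iprop} and
\eqref{ABAd}, we have $\lambda\circ\st(x)=\Lambda_u(x)\lambda$. By
\eqref{psi0}, $\lambda(\Psi_u)=\mathcal N(u)Q_u(y)/d(y)$, which is non-zero
for generic $y$. The intersection of $\ker\lambda$ with the generalized
eigenspace is thus an invariant subspace containing no eigenvector, so it is
zero. Hence the eigenvalue is simple and $\lambda$ is a multiple of
$\bra{\Psi_u}$. Its value at $\Psi_u$ fixes the constant.
\end{proof}

\section{Determinant representation for finite-size form factors}
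\label{sec-ff}

To the three spin operators we associate the half-periods
\[
  w_x=\frac{\tau}{2\eta},\qquad w_y=\frac{\tau-1}{2\eta},\qquad w_z=\frac1{2\eta}.
\]
If $w=\pm w_\alpha$, and if $2\eta w=p+q\tau$ with $p,q\in\Z$, then
\eqref{phi} gives
\begin{equation}\label{half}
  \phi(s+w)=e^{-i\pi q\eta s}\,\sigma^\alpha\phi(s-w).
\end{equation}
Consider two eigenvectors, with functions $Q_u$ and $Q_v$ of the form
\eqref{Qform}. The sum rule gives
\begin{equation}\label{diff}
  2\eta\,(|u|-|v|)=(\mu_u-\mu_v)+(\nu_v-\nu_u)\,\tau .
\end{equation}
The commutation relations of $\sigma_i^\alpha$ and $\st^\alpha(z)$ with $U_x$
and $U_z$ show that their matrix elements between the two states vanish unless
$|u|-|v|\in w_\alpha+\Gamma$. In that case we shift one root by a period, so
that
\begin{equation}\label{choice}
  w:=|u|-|v|=\pm w_\alpha .
\end{equation}
We then define
\begin{multline}\label{F}
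  \cF(u,v\,|\,z)=-\frac2{\omega_v}\,\frac{Q_v(z-w)}{Q_u(z-w)}\,
  \prod_{k=1}^n\frac1{[z-v_k]}\,\prod_{j<k}\frac{[u_k-u_j]}{[v_k-v_j]}\\
  \times\frac{1}{\det_n\big[\Omega(u_j,u_k)\big]}\;
  \det_{n+1}\begin{pmatrix}\Omega(u_j,v_k)&\Omega(u_j,z)\\ r_k(z)&0\end{pmatrix},
\end{multline}
where $\Omega$ is given by \eqref{Omega}, and the last row by
\[
  r_k(z)=d(v_k)\,\frac{[z-v_k]}{[z-v_k-w]}\,\prod_{j=1}^n[v_k-v_j+1].
\]

\begin{thm}\label{th-ff}
Let $\eta$ be of infinite order. Let $\Psi_u$ and $\Psi_v$ be eigenvectors of
the eight-vertex transfer matrix, with eigenvalues $\Lambda_u$ and
$\Lambda_v$, such that $Q_u$ is regular and $Q_v$ is admissible. Assume
\eqref{choice}, and normalize the right eigenvectors by \eqref{normal}. Then,
for $\alpha\in\{x,y,z\}$,
\begin{equation}\label{ff-t}
  \frac{\bra{\Psi_u}\,\st^\alpha(z)\,\ket{\Psi_v}}{\moy{\Psi_u\,|\,\Psi_u}}=\cF(u,v\,|\,z).
\end{equation}
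In particular the poles in $z$ of \eqref{F} are removable, and
\begin{equation}\label{ff}
  \frac{\bra{\Psi_u}\,\sigma_i^\alpha\,\ket{\Psi_v}}{\moy{\Psi_u\,|\,\Psi_u}}
  =\frac{\prod_{k<i}\Lambda_u(\xi_k)}{\prod_{k\le i}\Lambda_v(\xi_k)}\;\cF(u,v\,|\,\xi_i).
\end{equation}
\end{thm}

\begin{proof}
It is enough to consider a generic $z$. We apply \eqref{pair} to
$V=\st^\alpha(z)\Psi_v$, which lies in the sector of $\Psi_u$. The gauge
parameter is at our disposal, and we take $y=z-w$. By \eqref{half}, the matrix
$S(w;s)^{-1}\sigma^\alpha S(w;s)$ has zero diagonal, with
$L_{-+}=e^{i\pi q\eta s}$ and $L_{+-}=e^{-i\pi q\eta s}$. Writing $\Psi$ for
$\Psi_v$, we get from \eqref{action}
\[
  V_0(s)=e^{i\pi q\eta s}B(z;s)\,\Psi_1(s-1)+e^{-i\pi q\eta s}C(z;s)\,\Psi_{-1}(s+1).
\]
By Lemma~\ref{lem-one}, the function $\widetilde Q$ of $\bra{\Psi_u}$ is
proportional to $Q_u$. Hence $\bra{\{u\},\omega_u}$ has the Weyl symmetry of
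Proposition~\ref{prop-left}. Together with \eqref{weyl}, this gives
\[
  \bra{\{u\},\omega_u}(s)\,V_0(s)=f(s)+f(-s),\qquad
  f(s)=e^{i\pi q\eta s}\,\bra{\{u\},\omega_u}(s)\,B(z;s)\,\Psi_1(s-1).
\]

We now insert \eqref{psi1}. Let $\{v^{(k)}\}$ be the set $\{v\}$ with $v_k$
replaced by $z$. We have
\[
  \frac{[1]}{[s-1]}\,B(z;s)\,\cB(\{v\}\setminus v_k;s-1)=\cB(\{v^{(k)}\};s).
\]
By \eqref{diff}, $q=\nu_v-\nu_u$, so that
$e^{i\pi q\eta s}\omega_v^s=\omega_u^s$. Finally, by the choice of $y$,
$v_k-y=|u|-|v^{(k)}|$. Therefore
\[
  f(s)=\frac{Q_v(y)}{\omega_v\,d(y)}\sum_{k=1}^n\frac{g_k}{[y-v_k]}\;
  \omega_u^s\,\frac{[s+|u|-|v^{(k)}|]}{[s]}\,\bra{\{u\},\omega_u}(s)\,\cB(\{v^{(k)}\};s).
\]
Each term is a multiple of the integrand of \eqref{key}. Thus $f$ is elliptic,
and $\cI[f(-s)]=\cI[f(s)]$ by \eqref{Iprop}. From \eqref{pair} and
\eqref{key}, the left hand side of \eqref{ff-t} equals
\[
  \frac2{\omega_v}\,\frac{Q_v(y)}{Q_u(y)}\sum_{k=1}^n\frac{g_k}{[y-v_k]}\,
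  \frac{\Delta(u,u)}{\Delta(u,v^{(k)})}\,
  \frac{\det_n\big[\Omega(u_j,v^{(k)}_l)\big]}{\det_n\big[\Omega(u_j,u_l)\big]} .
\]
Since $\Delta(u,v^{(k)})=\Delta(u,v)\prod_{j\ne k}[z-v_j]/[v_k-v_j]$, we have
\[
  \frac{g_k}{[y-v_k]\,\Delta(u,v^{(k)})}=\frac{r_k(z)}{\Delta(u,v)\prod_j[z-v_j]} .
\]
Expansion along the last row shows that
$\sum_kr_k(z)\det_n[\Omega(u_j,v^{(k)}_l)]$ is minus the determinant of size
$n+1$ in \eqref{F}. This proves \eqref{ff-t}, and \eqref{ff} follows from
\eqref{inv}.
\end{proof}

\begin{rem}
Take $N=2$, $\xi_j=0$, $\alpha=z$, and let
$\Psi_{\rm s}=\e_+\otimes\e_--\e_-\otimes\e_+$. The roots $u=-\frac12$ and
$v=u-w_z$ correspond to $\Psi_u=-[1]^2[\frac12]\,\Psi_{\rm s}$ and
$\Psi_v=[1]^2[\frac12+w_z]\,\sigma_1^z\Psi_{\rm s}$. One finds
$\Omega(u,0)/\Omega(u,u)=[1]/(2[\frac12])$ and $\Lambda_v(0)=[1]^2$, so that
both sides of \eqref{ff} for $i=1$ are equal to $-[\frac12+w_z]/[\frac12]$.
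\end{rem}

Correlation functions only involve products of two form factors, in which the
normalizations cancel. For these products no condition on the order of $\eta$
is needed.

\begin{cor}\label{cor-all}
Let $\eta$ be arbitrary. Consider two simple eigenvalues for which \eqref{TQ}
has regular solutions $Q_u$ and $Q_v$, in the respective spaces $\Theta_\chi$,
satisfying \eqref{choice}. Then, for $i\le j$,
\begin{equation}\label{prod}
  \frac{\bra{\Psi_u}\,\sigma_i^\alpha\,\ket{\Psi_v}\,\bra{\Psi_v}\,\sigma_j^\alpha\,\ket{\Psi_u}}
       {\moy{\Psi_u\,|\,\Psi_u}\,\moy{\Psi_v\,|\,\Psi_v}}
  =\prod_{k=i}^{j-1}\frac{\Lambda_v(\xi_k)}{\Lambda_u(\xi_k)}\;
  \frac{\cF(u,v\,|\,\xi_i)\,\cF(v,u\,|\,\xi_j)}{\Lambda_v(\xi_i)\,\Lambda_u(\xi_j)} .
\end{equation}
\end{cor}

\begin{proof}
Let $\Pi_u$ and $\Pi_v$ be the spectral projectors. By \eqref{inv}, it
suffices to prove that
\begin{equation}\label{trace}
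  \tr\big(\Pi_u\,\st^\alpha(z)\,\Pi_v\,\st^\alpha(z')\big)=\cF(u,v\,|\,z)\,\cF(v,u\,|\,z')
\end{equation}
for generic $z,z'$. If $\eta$ is of infinite order, this follows from
\eqref{ff-t}. Otherwise, approximate $\eta$ by values of infinite order. A
simple eigenvalue and its projector depend analytically on $\eta$. For the
approximating values, Proposition~\ref{prop-Q} provides a solution
\eqref{Qform} of \eqref{TQ}. We take its roots in a bounded fundamental
domain, so that $\mu$ and $\nu$ are bounded. Along a subsequence, these
solutions converge to a non-zero solution of \eqref{TQ} at $\eta$, which is
proportional to the given one by Lemma~\ref{lem-one}. Hence, after shifts by
periods, the roots converge to the given roots, with the same $\mu$ and $\nu$.
The approximating solutions are then regular, and \eqref{trace} passes to the
limit.
\end{proof}

It remains to know which eigenstates satisfy our hypotheses. The following
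theorem is proved in Appendix~\ref{app-compl}. Its first part is an analog of
the simplicity theorem of \cite{MukTV09} for the XXX chain.

\begin{thm}\label{th-compl}
\emph{(i)} Let $\eta$ be real and irrational, and let $\tau$ and the $\xi_j$
be purely imaginary (for instance $\xi_j=0$). Then all eigenvalues
$(\Lambda,\chi)$ are simple, and $Q_\Psi$ is regular as soon as it is
admissible.

\emph{(ii)} For $(\eta,\tau,\xi)$ in a dense open set of complex parameters,
there are $2^N$ simple eigenvalues, and all the functions $Q_\Psi$ are
regular.
\end{thm}

For the parameters of (ii), the two-point function
$\moy{\sigma_i^\alpha\sigma_j^\alpha}$ in any eigenstate is therefore the sum
of \eqref{prod} over the $2^{N-2}$ states $\Psi_v$ of one sector. For the
parameters of (i), the left hand side of \eqref{prod} is continuous in
$(\eta,\tau,\xi)$ for every pair of eigenstates. It is given by \eqref{prod}
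for admissible states, and by a limit of \eqref{prod} for all the others.

\section{Conclusion}
\label{sec-concl}

The scalar product formula of \cite{LevT13} needs neither a cyclic model nor
the SOS setting, and it leads to form factors of the XYZ chain which are about
as compact as those of the XXZ chain. Two facts make this work. The part of an
eigenvector lying outside the zero-weight space is itself given by ABA.
Moreover, in the half-period gauge, its dependence on the height is exactly
the one which turns the sum of determinants \eqref{partial} into a single
determinant.

Some cases are left out. Eigenstates whose $Q$-function is not admissible,
such as the singular solutions of the homogeneous chain, are obtained only as
limits, and we have no closed formula for them. We have not treated degenerate
eigenvalues at rational $\eta$, nor chains of odd length. The thermodynamic
limit of \eqref{F}, to be compared with \cite{LasP98}, also remains to be
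studied.

\appendix

\section{Left eigenvectors}
\label{app-cross}

We prove here Proposition~\ref{prop-left}. A check accent denotes the objects
of the chain with inhomogeneity parameters $-\xi_j$ and gauge parameter $-y$.
From $\mathsf R_{0j}^{t_j}(u)=-\sigma_0^y\,\mathsf R_{0j}(-u-1)\,\sigma_0^y$
we get
\begin{equation}\label{transp}
  \st(u)^t=\check\st(-u-1).
\end{equation}
Define $\check\Psi\in\cH$ by
$\bra\Psi\bigotimes_jx_j=\big(\bigotimes_j\det(x_j,\cdot\,)\big)\check\Psi$
for all $x_j\in\C^2$. Up to a sign, $\check\Psi$ is $U_xU_z$ applied to the
transpose of $\bra\Psi$. It is therefore an eigenvector of $\check\st(u)$ in
$\cH_\chi$, with eigenvalue $\Lambda(-u-1)$. Moreover
$\widetilde Q(u)=\check Q_{\check\Psi}(-u-1)$, $\check a(-u-1)=d(u)$ and
$\check d(-u-1)=a(u)$. Proposition~\ref{prop-Q} thus shows that $\widetilde Q$
is a non-zero solution of \eqref{TQ}, and it lies in $\Theta_\chi$ by
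\eqref{phi}.

Let $G(s)=\prod_{j=1}^N[s+h_1+\dots+h_{j-1}]$. Comparing the columns of $\bS$
with the rows of $\check\bS^{-1}$, we find on the zero-weight space
\begin{equation}\label{A1}
  \big(\bra\Psi\,\bS(s)\big)^t=(-1)^n\,d(y)\,G(s)\,\check\Psi_0(s).
\end{equation}
If $\widetilde Q=Q$ is admissible, then so is $\check Q_{\check\Psi}$, with
roots $\check v_k=-v_k-1$ and parameter $\omega^{-1}$.
Theorem~\ref{th-tail} gives
\begin{equation}\label{A2}
  \check\Psi_0(s)=\frac{(-\omega[1])^{-n}}{[n]!\,\prod_ka(v_k)}\,
  \frac{Q(y-1)}{d(y)}\;\omega^{-s}\,\check\cB(\{\check v\};s).
\end{equation}
On the other hand, inspection of the three types of weights in \eqref{Rsos}
shows that
\[
  R(u;s)^{\beta,\eps}_{\delta,\eps'}=-\beta\delta\,\frac{[s+\delta]}{[s]}\,
  R(-u-1;s+\delta)^{-\beta,\eps'}_{-\delta,\eps}.
\]
Multiplying these relations along the chain, we get
$G(s)\,C(u;s)=-\check B(-u-1;s+1)^t\,G(s+1)$. Since
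$\bra0G(s-n)=\prod_{j=-n}^{n-1}[s+j]\,\bra0$, it follows that
\begin{equation}\label{A3}
  \big(\bra{\{v\},\omega}(s)\big)^t=(-1)^n[1]^{-2n}\,\omega^{-s}\,G(s)\,\check\cB(\{\check v\};s).
\end{equation}
Equations \eqref{A1}, \eqref{A2} and \eqref{A3} give \eqref{left}.

\section{Completeness of regular Bethe eigenstates}
\label{app-compl}

\begin{proof}[Proof of Theorem~\ref{th-compl} (i)]
For these parameters $\check\st(u)=\overline{\st(\bar u)}$, so that
$\st(u)^\dagger=\st(-\bar u-1)$ by \eqref{transp}. The transfer matrices are
thus normal, and $\overline{\Lambda(\bar u)}=\Lambda(-u-1)$.

Let $\Psi$ be an eigenvector such that $Q_\Psi$ is admissible, with roots
$\{v\}$. Taking $\check\Psi=\overline\Psi$ in Appendix~\ref{app-cross}, we
obtain a left eigenvector with the same eigenvalue. Its function
$\widetilde Q(u)=\overline{Q_\Psi(-\bar u-1)}$ is admissible and lies in the
same space $\Theta_\chi$. We choose its roots $\{u\}$ so that
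$\omega_u^s=\omega_v^s$ and $|u|=|v|$. Fix a generic real $y$, and denote by
$\psi_\eps(s)$ the coordinates of $\Psi_0(s)$, where
$\eps=(\eps_1,\ldots,\eps_N)$ and $\sum_j\eps_j=0$. By \eqref{psi0}, and by
\eqref{left} and \eqref{A1} with gauge parameter $-y$, the integrand of
\eqref{key} is a non-zero constant times
\begin{equation}\label{pos}
  \sum_\eps G_\eps(s)\,\overline{\psi_\eps(\bar s)}\,\psi_\eps(s).
\end{equation}
On the integration line we write $s=r+\tau/(2\eta)$ with $r\in\R$, so that
$\bar s=s-\tau/\eta$. Set $r_j=r+\eps_1+\dots+\eps_{j-1}$. By \eqref{phi} and
the relation between $\theta_1$ and $\theta_4$,
\[
  \psi_\eps(\bar s)=\chi_x\prod_je^{-i\pi\eta(r_j-\eps_j\xi_j)}\,\psi_\eps(s),\qquad
  G_\eps(s)=\prod_j i\,e^{-i\pi(\eta r_j+\tau/4)}\,\theta_4(\eta r_j;\tau).
\]
The phases $e^{-i\pi\eta r_j}$ cancel in \eqref{pos}, while
$e^{i\pi\eta\eps_j\xi_j}$ and $\theta_4(\eta r_j;\tau)$ are positive. Up to a
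non-zero constant, \eqref{pos} is therefore a combination of the
$|\psi_\eps(s)|^2$ with positive coefficients. It does not vanish identically.
Indeed, for $\eps=(+,\ldots,+,-,\ldots,-)$, the entire function
$G_\eps\psi_\eps$ takes the value $(-1)^nQ_\Psi(y)/d(y)$ at $s=-n$. By
\eqref{key} we conclude that $\det[\Omega(u_j,v_k)]\ne0$. Lemma~\ref{lem-one}
then shows that $Q_\Psi$ is proportional to $\widetilde Q$. We may thus take
$\{u\}=\{v\}$, and $Q_\Psi$ is regular.

Suppose now that an eigenspace contains two independent vectors. Their
functions $Q_1,Q_2$ are independent by Proposition~\ref{prop-Q}. Let
$W(u)=Q_1(u)Q_2(u-1)-Q_1(u-1)Q_2(u)$. The ratio $W/d$ is elliptic, and it is
$1$-periodic by \eqref{TQ}. As $\eta$ is of infinite order, it is constant.
This constant is not zero, since otherwise $Q_1/Q_2$ would be constant for the
same reason. A common zero $x$ of $Q_1$ and $Q_2$ would then give
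$d(x)=d(x+1)=0$, which contradicts \eqref{hyp}. Hence $Q_1+cQ_2$ is admissible
for all but finitely many $c$. By the first part it is regular, and this
contradicts Lemma~\ref{lem-one}. As the transfer matrices are normal, all
eigenvalues are simple.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-compl} (ii)]
It is enough to find one good point $(\eta,\tau,\xi)$. To see this, remove
from the parameter space the analytic subset where \eqref{hyp} fails, or
$[n]!=0$, or some eigenvalue is not simple. On the complement, the functions
$Q_\Psi$ are non-zero and locally holomorphic in the parameters. Admissibility
then fails on an analytic subset, and outside of it regularity fails on an
analytic subset. If there is a good point, each of these subsets is proper in
a connected manifold, and so has a dense connected complement.

We use the following result of Tarasov and Varchenko
\cite[Section~2]{TarV95}. For generic $\xi$, the Bethe vectors of the periodic
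XXX chain associated with admissible solutions with distinct roots form a
basis of the highest weight vectors. Consequently, for each eigenvalue
$\Lambda_0$ of this chain, the rational version of \eqref{TQ} ($[u]$ replaced
by $u$) has a polynomial solution $P_0$ of degree at most $n$, with simple
zeros different from the $\xi_j$. We fix such a $\xi\in(i\R)^N$, and
$\tau\in i\R$. By (i), it suffices to show that all $Q_\Psi$ are admissible
for small irrational $\eta$.

Take a sequence of irrational $\eta\to0$ and of eigenvectors, with the points
$\eta v_k$ in a fundamental domain centered at $0$. We have
$\mathsf R(u)/[0]'\to u+\mathsf P$, where $\mathsf P$ is the permutation.
Along a subsequence, we may assume that $\Lambda/([0]')^N$ tends to an XXX
eigenvalue $\Lambda_0$, that $\nu$ is constant and that $\eta v_k\to x_k$. We
may also assume that $v_1,\ldots,v_r$ converge while the other roots go to
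infinity. After normalization, $Q$ then tends to a polynomial solution $P$ of
degree $r\le n$ of the rational equation. The polynomial
$P(u)P_0(u-1)-P(u-1)P_0(u)$ is a constant multiple of $\prod_j(u-\xi_j)$ and
has degree less than $N$, so it vanishes. Hence $P$ is proportional to $P_0$.
The limits of $v_1,\ldots,v_r$ are thus distinct and differ from the $\xi_j$.

To control the other roots we use the variable $x=\eta u$, and write
$\theta=\theta_1(\,\cdot\,;\tau)$. The function $Q(x/\eta)$ tends to
$g(x)=e^{i\pi\nu x}\prod_k\theta(x-x_k)$. Expanding \eqref{TQ} in $\eta$, and
using the maximum principle, we see that $\eta^{-2}(\Lambda-a-d)(x/\eta)$
converges locally uniformly to an entire function $c(x)$ such that
\[
  \theta^Ng''-N\theta^{N-1}\theta'g'=c\,g .
\]
The zeros of $g$ outside $\Z+\tau\Z$ are therefore simple. Let $r'\le n$ be
the order of $g$ at $0$. By this equation, the coefficient of $x^{N-2}$ in
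$c/\theta'(0)^N$ is $r'(r'-N-1)$. By the definition of $c$, this number is
also the limit of the coefficient of $u^{N-2}$ in $(\Lambda-a-d)/([0]')^N$.
The rational equation for $P$ shows that this limit is $r(r-N-1)$. Since
$r+r'\le N$, we get $r'=r$. Hence $x_{r+1},\ldots,x_n$ are distinct and
non-zero modulo $\Z+\tau\Z$, and $Q$ is admissible for small $\eta$ along the
subsequence. As the initial sequence was arbitrary, this ends the proof.
\end{proof}

\end{document}
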